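# Containment and Resynchronization of Transducers below Linear Valuedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Containment of non-deterministic word transducers is undecidable in general, and decidable when the number of outputs per input is bounded. We show that the actual threshold is linear. Containment $T_1\subseteq T_2$ is decidable whenever $T_2$ has $o(n)$ outputs on inputs of length $n$, whereas it is known to be undecidable for $O(n)$ outputs. The result holds for one-way, two-way and copyless streaming transducers, with no restriction on $T_1$. It extends to a larger decidable class, the locally finite-valued transducers. For this class every containment is witnessed by a regular relation between runs, and no larger class closed under regular restrictions of runs has this property. In the one-way case the witness is a rational resynchronizer, so the synthesis of rational resynchronizers has the same threshold.

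## 1 Introduction

Whether one machine realizes only behaviours of another is a basic question for any model of computation. For non-deterministic transducers it is undecidable [9], even when they are one-way and have a unary output alphabet [10].

The classical remedy is to bound the number of outputs. A transducer is *finite-valued* if some constant bounds the number of outputs of every input. Equivalence of finite-valued transducers was proved decidable by Culik and Karhumäki [6] and by Weber [18] in the one-way case, and by Muscholl and Puppis [12] for streaming string transducers. Filiot et al. [7] later obtained a decomposition theorem for the streaming model and showed that its finite-valuedness is decidable. To the best of our knowledge, no unbounded growth rate of the number of outputs was known to preserve decidability.

A second remedy is the *origin semantics* [3], which records where each output letter is produced and makes containment decidable [5]. *Resynchronizers* [8, 5] relax this semantics by allowing finite-state changes of origins. Bose, Krishna, Muscholl, Penelle and Puppis [4] asked when a resynchronizer between two given transducers can be synthesized. Building on [8], they showed that a containment between finite-valued one-way transducers is always witnessed by a rational resynchronizer. They then asked whether finite-valuedness is needed, and proved that synthesis is undecidable for arbitrary one-way transducers. Kuperberg and Martens [11] proved undecidability for regular resynchronizers too.

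This leaves a wide gap. The transducer that receives a list of binary words and outputs any one of them has $\Theta(n/\log n)$ outputs on inputs of length $n$, so none of the above decidability results for classical containment applies to it. In this paper we close the gap. Call a transducer *locally finite-valued* if it is finite-valued on every set of inputs of the form $vu^*w$, with a bound that may depend on $v,u,w$. We prove the following.

1. Local finite-valuedness is decidable, and a transducer without this property has $\Omega(n)$ outputs on inputs of length at most $n$ (Theorem 3).
2. Containment of an arbitrary transducer in a locally finite-valued one is decidable, and always has a regular witness. For one-way transducers, a rational resynchronizer can be synthesized (Theorem 11).
3. These results are optimal, both for the growth of the number of outputs and for the existence of regular witnesses (Corollary 13 and Proposition 14).

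A locally finite-valued transducer need not be a finite union of functions, so the decomposition approach is not available. Instead we construct inputs on which all runs are simultaneously free of accidental equalities.

Several tools come from earlier work. Skeletons and dumbbells are used for finite-valuedness in [7], following Weber [17]. The numerical encoding of words is standard; see [15, 13]. Our notion of genericity is close to the linear Zariski topology of Bell and Smertnig [2]. The induction on factorization trees follows Simon's approach to limitedness problems [16].

## 2 Preliminaries

**Transducers.** A *streaming string transducer* (SST) [1] is a tuple $T=(\Sigma,\Gamma,X,Q,I,F,\Delta)$. Here $X$ is a finite set of registers, $I,F\subseteq Q$ are the initial and final states, and $\Delta$ is a finite set of transitions $(p,a,\sigma,q)$. The *update* $\sigma:X\to(\Gamma\cup X)^*$ is *copyless*: every register occurs at most once in the words $\sigma(\xi)$ taken together. Updates extend to morphisms fixing $\Gamma$, and performing $\sigma$ and then $\sigma'$ gives the update $\xi\mapsto\sigma(\sigma'(\xi))$, written $\sigma\sigma'$.

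A *run* is a non-empty word over $\Delta$ with matching states. It is *successful* if it leads from $I$ to $F$. Registers are initially empty, and the output is the final content of a designated register. We ignore the empty input, on which transducers can be compared directly.

One-way transducers and two-way transducers with common guess are defined as in [4]. Such a transducer has infinitely many outputs on some input exactly when a successful run uses a transition with an infinite output language, or produces output between two visits to the same configuration. This condition is MSO-definable, hence decidable. When it fails, runs can be assumed not to repeat configurations, and the crossing sequence construction gives an SST for the same relation (see [7]). A one-way transducer becomes an SST with updates $\xi\mapsto\xi v$.

Our right-hand transducers will always have finitely many outputs per input. If the left-hand one does not, containment fails. It therefore suffices to treat SSTs, which also capture non-deterministic MSO transductions [1].

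**Valuedness.** The *valuedness* of $T$ maps $n$ to the largest number of outputs of an input of length at most $n$. We say that $T$ is *locally finite-valued* if, for all words $v,u,w$, the number of outputs of $vu^nw$ is bounded as $n$ varies.

**Example 1.** Consider inputs $u_1\#\cdots\#u_m$, and call the $u_i$ fields. A transducer that selects $k$ fields and outputs them is locally finite-valued. Indeed, on $vu^nw$ either the number of fields or the number of distinct fields is bounded. For binary fields and $k\ge2$, its valuedness is superlinear.

**Origins and resynchronizers.** The *origin graph* of a run consists of its input, its output, and the map sending each output position to the input position that produced it. We write $\subseteq_o$ and $=_o$ for containment and equality of sets of origin graphs. A *resynchronization* $R$ is a relation between origin graphs with equal inputs and equal outputs, and $R(T)$ is the image under $R$ of the origin graphs of $T$. For one-way transducers, origin graphs are interleavings of input and output, and $R$ is a *rational resynchronizer* if it is a rational relation on these interleavings.

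A *regular witness* for $T_1\subseteq T_2$ is a regular language $H$ over $\Delta_1\times\Delta_2$ with two properties:

- every word of $H$ is a pair of successful runs with the same input and the same output;
- every successful run of $T_1$ occurs in such a pair.

**Profiles and types.** The *skeleton* of an update is obtained by erasing the letters of $\Gamma$. Skeletons form a finite monoid. A run from $p$ to $q$ whose update has skeleton $e$ has *profile* $(p,e,q)$. The *type* of a word is the set of profiles of its runs, and it defines a morphism from $\Sigma^+$ to a finite semigroup. A *mode* is a pair $\kappa=(p,e)$ with $e$ idempotent. A *$\kappa$-loop* is a run with profile $(p,e,p)$.

**Testers.** Assume $\Gamma=\{1,\dots,B-1\}$ with $B\ge3$, and let $\mathrm{num}(u)$ be the number written $u$ in base $B$. This map is injective, and $\mathrm{num}(uv)=\mathrm{num}(u)B^{|v|}+\mathrm{num}(v)$.

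A *tester* is an SST with two designated registers. The *gap* of a successful run is the difference between the numbers they finally hold. All other words over $\Delta$ have gap $0$. A tester is locally finite-valued if the number of gaps on $vu^nw$ is bounded, for all $v,u,w$. Any SST becomes a tester by adding a register that stays empty, and its gaps then correspond to its outputs.

Encode register contents $\nu:X\to\Gamma^*$ by the vector
$$\bigotimes_{\xi\in X}\big(1,\;B^{|\nu(\xi)|},\;\mathrm{num}(\nu(\xi))\big).$$
These vectors span the whole space. After a copyless update $\sigma$, each new coordinate is affine in each old pair $(B^{|\nu(\xi)|},\mathrm{num}(\nu(\xi)))$. Hence $\sigma$ acts by a unique matrix $[\sigma]$, and $[\sigma\sigma']=[\sigma][\sigma']$. For a fixed skeleton, the entries of $[\sigma]$ are polynomials in the numbers $B^{|u|}$ and $\mathrm{num}(u)$, where $u$ ranges over the *constants* of $\sigma$, that is, the words over $\Gamma$ that surround its registers.

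Give the transition $(p,a,\sigma,q)$ the matrix with one non-zero block $[\sigma]$, at position $(p,q)$. The gap is then a linear form on the unital algebra generated by these matrices. Let $\mathbb A$ be the quotient of this algebra by the ideal of all $m$ such that $\mathrm{gap}(\alpha m\beta)=0$ for all $\alpha,\beta\in\Delta^*$. Inside algebraic expressions, a run stands for its image in $\mathbb A$.

We use the classical fact that one can compute the linear span of the image of a regular language under a morphism into rational matrices [14]. In particular, $\mathbb A$ is computable.

**Lemma 2.** *For every $\kappa$-loop $x$ there is a polynomial $p_x$ with coefficients in $\mathbb A$ such that $x^n=p_x(B^n)$ for all $n\geq1$. Use this formula to define $x^n$ for all $n\in\mathbb Z$. Then $x^nx^{n'}=x^{n+n'}$, and all $\kappa$-loops $x,y$ satisfy*
$$x(yx)^0=x=(xy)^0x. \tag{1}$$
*In particular, there are $g,h\in\mathbb A$ with*
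$$g\,y\,x=x=x\,y\,h. \tag{2}$$

Note that $x^0$ is an idempotent, and usually not the unit of $\mathbb A$.

*Proof.* Let $\kappa=(p,e)$, and call a register $\xi$ an *anchor* if $e(\xi)$ is non-empty. Since $e$ is idempotent and copyless, $e(\xi)$ then consists of $\xi$ and some non-anchors. A $\kappa$-loop assigns a word over $\Gamma$ to each non-anchor.

Let $z$ be either $x$ or $yx$, and identify runs with their updates. Then $z$ and $x$ agree on non-anchors. For an anchor $\xi$, write $z(\xi)=s\,\xi\,t$, so that $x(s)$ and $x(t)$ are words over $\Gamma$. By induction, the run consisting of $x$ followed by $n\ge0$ copies of $z$ agrees with $x$ on non-anchors, and maps $\xi$ to $x(s)^n\,x(\xi)\,x(t)^n$. For every word $u$, both $B^{|u^n|}$ and $\mathrm{num}(u^n)$ are polynomials in $B^n$. So this run equals $q(B^n)$ in $\mathbb A$, for a polynomial $q$ with $q(1)=x$.

Taking $z=x$ gives $p_x$. The identity $p_x(Y)p_x(Z)=p_x(YZ)$ holds on an infinite grid, hence everywhere. Taking $z=yx$ gives $q(Y)=x\,p_{yx}(Y)=p_{xy}(Y)\,x$, because these polynomials agree at $B,B^2,\dots$. Setting $Y=1$ yields (1). For (2), take $g=(xy)^{-1}x$ and $h=x(yx)^{-1}$. ∎

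## 3 Locally finite-valued transducers

We characterize local finite-valuedness by a single identity. A *dumbbell* is a triple of runs on the same input, of the form
$$\ell=xy,\qquad m=x\,m'\,z,\qquad r=y'z,$$
where $x,y$ are $\kappa$-loops, $y',z$ are $\kappa'$-loops, and $m'$ may be empty. A tester satisfies the *sliding law* if $\ell m=mr$ in $\mathbb A$ for all dumbbells. Informally, it does not matter on which of two copies of a factor a run changes mode.

**Theorem 3.** *For every tester, the following conditions are equivalent and decidable:*

1. *it is locally finite-valued;*
2. *there are no words $v,u,w$ such that $vu^nw$ has $\Omega(n)$ gaps;*
3. *it satisfies the sliding law.*

The idea is that a violation of the law makes the position of a mode change visible, which gives linearly many gaps. When the law holds, a long run is determined by its input and boundedly many local choices. This second fact is also the basis of Section 4.

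**Violations of the law.**

**Lemma 4.** *Suppose the dumbbell $(\ell,m,r)$ violates the sliding law. There are $\alpha,\beta\in\Delta^*$ and a polynomial $G(Y,Z)$, which is not a polynomial in $YZ$, such that for all $i,j\ge0$ the run $\rho(i,j)$ made of $\alpha$, $i$ copies of $\ell$, $m$, $j$ copies of $r$, and $\beta$ is successful and has gap $G(B^i,B^j)$. The runs with $i+j=n$ have $\Omega(n)$ distinct gaps.*

*Proof.* Choose $\alpha,\beta$ with $\mathrm{gap}(\alpha\ell m\beta)\ne\mathrm{gap}(\alpha mr\beta)$. One of these two words is a successful run, so all $\rho(i,j)$ are. Put $G(Y,Z)=\mathrm{gap}(\alpha\,p_\ell(Y)\,m\,p_r(Z)\,\beta)$. By (1) we have $\ell^0m=m=mr^0$, so $G$ gives the gap also when $i$ or $j$ is zero. Since $G(B,1)\neq G(1,B)$, it is not a polynomial in $YZ$.

Write $G(Y,t/Y)=\sum_{|k|\le d}Y^kG_k(t)$. Some $G_k$ with $k\ne0$ is a non-zero polynomial. For almost all $n$, the Laurent polynomial $G(Y,B^n/Y)$ is therefore non-constant, and takes each value at most $2d$ times. This gives at least $(n+1)/2d$ gaps. ∎

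**Reference loops.** Until the end of Lemma 6, assume the sliding law. If $x,y,y',z$ are $\kappa$-loops and $y,y'$ have the same input, then
$$xyz=xy'z. \tag{3}$$
Indeed, let $U=xyz$ and $U'=xy'z$. The triple $(U,U,U')$ is a dumbbell, so $UU=UU'$. Multiplying by $U^{-1}$ gives $U=U^0U'$, and $U^0U'=U'$ by (1).

Fix an idempotent type $E$. A *block* is a word of type $E$, and we consider only modes $(p,e)$ with $(p,e,p)\in E$. For a block $b$, let $\Lambda_\kappa(b)$ be the lexicographically least $\kappa$-loop on $b$. We write sequences of blocks in bold, and extend $\Lambda_\kappa$ to them by concatenation.

Let $\pi_1,\dots,\pi_N$ be profiles from $E$ with matching states. A *plan* for them is a set of disjoint intervals of $\{1,\dots,N\}$, each labelled by a mode, with the following property. Take any run $\rho_1\cdots\rho_N$ in which each $\rho_t$ reads a block $b_t$ and has profile $\pi_t$. Replace $\rho_t$ by $\Lambda_\kappa(b_t)$ whenever $t$ lies in an interval labelled $\kappa$. The result must be a run with the same profile and the same image in $\mathbb A$. The *segments* of a plan are its intervals and the single positions outside them.

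**Lemma 5.** *There is a computable $K\geq1$ such that every sequence of profiles as above has a plan with at most $K$ segments.*

*Proof.* The empty set is a plan. Take a plan with the fewest segments. Colour each pair of segment boundaries by the profile of the rewritten run between them, which depends only on the plan and the $\pi_t$.

If there are too many segments, Ramsey's theorem gives five boundaries whose pairs all have the same colour. They delimit consecutive $\kappa$-loops $x,y_1,y_2,z$, for a mode $\kappa$ of $E$. By (3), we can replace $y_1y_2$ by the value of $\Lambda_\kappa$ on its blocks. This merges at least two segments into one, a contradiction. ∎

**Frames.** A *frame* is a sequence $m_0,\kappa_1,m_1,\dots,\kappa_j,m_j$ with $j\ge1$, where each $m_i$ is a run on a non-empty block sequence $\mathbf c_i$, such that:

- $m_{i-1}$ ends with $\Lambda_{\kappa_i}$ of the last block of $\mathbf c_{i-1}$;
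- $m_i$ begins with $\Lambda_{\kappa_i}$ of the first block of $\mathbf c_i$;
- each of $\mathbf c_1,\dots,\mathbf c_{j-1}$ has at least two blocks.

*Filling* the frame with possibly empty block sequences $\mathbf y_1,\dots,\mathbf y_j$ gives the run
$$m_0\,\Lambda_{\kappa_1}(\mathbf y_1)\,m_1\cdots\Lambda_{\kappa_j}(\mathbf y_j)\,m_j .$$

The *cores* of a plan are its intervals of length at least three, with their two end positions removed. In a plan from Lemma 5, at most $2K$ positions lie outside the cores. So if $N>2K$, the rewritten run is a frame on at most $2K$ blocks, filled with the blocks of the cores.

**Lemma 6.** *For every frame there are $g,h\in\mathbb A$ such that, for all $\mathbf y_1,\dots,\mathbf y_j$, the filled run equals*
$$g\;\Lambda_{\kappa_1}(\mathbf c_0\mathbf y_1\mathbf c_1\cdots\mathbf y_j\mathbf c_j)\;h .$$

*Proof.* Fix $0<i<j$ and abbreviate $m=m_i$, $\mathbf c=\mathbf c_i$, $\Lambda=\Lambda_{\kappa_i}$ and $\Lambda'=\Lambda_{\kappa_{i+1}}$. For every $\mathbf y$, the triple $(\Lambda(\mathbf{cy}),\,m\Lambda'(\mathbf y),\,\Lambda'(\mathbf{cy}))$ is a dumbbell. Hence
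$$\Lambda(\mathbf{cy})\,m\,\Lambda'(\mathbf y)=m\,\Lambda'(\mathbf{yc})\,\Lambda'(\mathbf y).$$
On both sides, the final factor $\Lambda'(\mathbf y)$ is preceded by $\Lambda'$ of the last block of $\mathbf c$. We can cancel it by (2), obtaining
$$\Lambda(\mathbf{cy})\,m=m\,\Lambda'(\mathbf{yc}).$$
Let $b$ be the first block of $\mathbf c_j$. By (2), choose $h_i$ with $\Lambda'(b\mathbf c)h_i=\Lambda'(b)$. Then, for every $\mathbf y$,
$$m\,\Lambda'(\mathbf yb)=m\,\Lambda'(\mathbf yb\mathbf c)\,h_i=\Lambda(\mathbf{cy}b)\,m\,h_i. \tag{4}$$

Let $a$ be the last block of $\mathbf c_0$, and write $m_0=m'\Lambda_{\kappa_1}(a)$ and $m_j=\Lambda_{\kappa_j}(b)m''$. Applying (4) for $i=j-1,\dots,1$ turns the filled run into
$$m'\;\Lambda_{\kappa_1}(a\,\mathbf y_1\mathbf c_1\cdots\mathbf y_j\,b)\;(m_1h_1)\cdots(m_{j-1}h_{j-1})\,m''.$$
Finally, (2) expresses $\Lambda_{\kappa_1}(a)$ as a left multiple of $\Lambda_{\kappa_1}(\mathbf c_0)$, and $\Lambda_{\kappa_1}(b)$ as a right multiple of $\Lambda_{\kappa_1}(\mathbf c_j)$. All multipliers depend only on the frame. ∎

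*Proof of Theorem 3.* Condition 1 clearly implies 2, and Lemma 4 shows that 2 implies 3.

Assume 3 and fix $v,u,w$ with $u$ non-empty. Choose a power $b$ of $u$ with idempotent type. There are finitely many frames on at most $2K$ copies of $b$. By Lemmas 5 and 6, the runs on $b^N$ have boundedly many images in $\mathbb A$, independently of $N$. Every $vu^nw$ is such a power of $b$ surrounded by words from a finite set, so 1 holds.

For decidability, dumbbells form a regular language over $\Delta^3$. The element $\ell m-mr$ is a linear function of $(\ell\otimes m)\oplus(m\otimes r)$, which is a morphic image of the dumbbell. So the law can be checked on a computable basis. ∎

## 4 Synthesis of resynchronizers

We consider the following problem.

> **Input:** an SST $T_1$ and a locally finite-valued SST $T_2$.
>
> **Question:** does $T_1\subseteq T_2$ hold? If so, construct a regular witness.

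The next example shows why periodic inputs do not suffice to solve it.

**Example 7.** On an input $w=a^{n_1}\#\cdots\#a^{n_m}$, let $T_1$ output $c^{|w|}$. Let $T_2$ choose $i<j$ and output $c^{|w|+n_i-n_j}$. Both are one-way and locally finite-valued. The output of $T_1$ belongs to $T_2$ exactly when two fields have the same length. So a counterexample to containment must avoid a coincidence for every run of $T_2$, and repeating a factor that contains $\#$ creates such coincidences.

### 4.1 Generic inputs

Throughout this subsection we fix a tester that satisfies the sliding law.

A *template* is a pair $(L,\mathcal S)$. Here $L$ is a non-empty regular language of words that all have the same type. The finite family $\mathcal S$ consists of regular languages of runs, called *bundles*, and all runs in one bundle have the same profile. We require two properties.

- **Coverage.** For each $S\in\mathcal S$, the inputs of the runs in $S$ are exactly the words of $L$.
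- **Genericity.** For every finite set $\Phi$ of linear forms on $\mathbb A$, there is a word $w\in L$ with the following property. For every run $\rho$ on $w$, some bundle $S$ has the profile of $\rho$, and every $\varphi\in\Phi$ that vanishes at $\rho$ vanishes on all of $S$.

We call such a word $w$ *$\Phi$-generic*. An equation from $\Phi$ that holds for one run on $w$ thus holds on a whole bundle, and hence for some run on every word of $L$.

**Theorem 8.** *One can compute finitely many templates whose languages cover $\Sigma^+$.*

A single letter forms a template, with one singleton bundle for each transition reading it. We show that templates can be concatenated and iterated, and then conclude by Simon's theorem.

**Lemma 9.** *Let $(L,\mathcal S)$ and $(L',\mathcal S')$ be templates. Then $LL'$ is a template, whose bundles are the products $SS'$ with matching states.*

*Proof.* Coverage is clear. For genericity, fix $\Phi$ and choose a finite spanning subset of each $S'\in\mathcal S'$. Let $w\in L$ be generic for the forms $m\mapsto\varphi(m\rho'')$, where $\varphi\in\Phi$ and $\rho''$ belongs to one of these subsets. Then let $w'\in L'$ be generic for the forms $m\mapsto\varphi(\rho m)$, where $\varphi\in\Phi$ and $\rho$ is a run on $w$.

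Consider a run $\rho\rho'$ on $ww'$, and the bundles $S,S'$ provided for its two parts. If $\varphi(\rho\rho')=0$, then $\varphi$ vanishes on $\rho S'$ by the choice of $w'$. By the choice of $w$, it vanishes on $S\rho''$ for every $\rho''$ in the spanning subset of $S'$. So it vanishes on $SS'$. ∎

**Lemma 10.** *Let $\Theta$ be a finite set of templates with the same idempotent type $E$. One can compute finitely many templates that cover all non-empty products of words from the languages of $\Theta$.*

*Proof.* We treat $\Theta$ as an alphabet. An *instance* of $W=\tau_1\cdots\tau_N\in\Theta^+$ is a block sequence $b_1,\dots,b_N$ with each $b_t$ in the language of $\tau_t$. By Lemma 9, $W$ itself defines a template.

**Reduction to one congruence class.** A *pattern* is a language $f_0\Theta^*f_1\cdots\Theta^*f_j$, where $j\ge1$ and the $f_i$ are non-empty words of total length at most $2K$. Fix a congruence of finite index on $\Theta^+$ for which every pattern is a union of classes. A class $C$ is *idempotent* if $CC\subseteq C$.

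Split a word of $\Theta^+$ into as few factors as possible, each being a letter or a member of an idempotent class. The number of factors has a computable bound. Otherwise, Ramsey's theorem would give two adjacent groups of factors in the same class as their concatenation, and we could merge them.

By Lemma 9, it is now enough to treat one idempotent class $C$. We build a template whose language $L$ consists of the words spelled by instances of members of $C$.

If $W\in C$ begins with $\tau$ and ends with $\tau'$, then $WW\in C$ lies in the pattern $\tau\Theta^*\tau'$. So all words of $C$ have length at least two, begin with $\tau$ and end with $\tau'$.

**The bundles.** A *shape* consists of a pattern $f_0\Theta^*\cdots\Theta^*f_j$ containing $C$, modes $\kappa_1,\dots,\kappa_j$, and a label for every position of every $f_i$. A label is either a mode or a bundle of the template at that position. We require that:

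- consecutive labels have matching states;
- the last position of $f_{i-1}$ and the first position of $f_i$ are labelled $\kappa_i$;
- $|f_i|\ge2$ for $0<i<j$.

A frame *has this shape* if its modes are $\kappa_1,\dots,\kappa_j$, each $\mathbf c_i$ is an instance of $f_i$, and $m_i$ follows the labels. This means that on a block $b$ labelled by a bundle it uses a run from that bundle, and on a block $b$ labelled $\kappa$ it uses $\Lambda_\kappa(b)$.

For a shape $s$, the bundle $S_s$ consists of the runs obtained by filling a frame of shape $s$ with instances of words $Y_1,\dots,Y_j$ such that $f_0Y_1f_1\cdots Y_jf_j\in C$.

There are finitely many shapes. Each $S_s$ is effectively regular, since being the lexicographically least run with a given input and profile is a regular condition. All its runs have the same profile. Coverage holds because every word of $C$ lies in the pattern of $s$, and the templates of $\Theta$ have coverage.

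It remains to prove genericity. Fix $\Phi$. We first choose a word of templates, and then an instance of it.

**Choosing a word of templates.** Let $\kappa$ be a mode, let $W\in C$, and let $a,b$ be blocks in the languages of $\tau,\tau'$ respectively. Define
$$V_\kappa(W,a,b)=\mathrm{span}\{\Lambda_\kappa(\mathbf w):\mathbf w\text{ is an instance of }W\text{ with first block }a\text{ and last block }b\}.$$
For each $\kappa$, choose $(W^\kappa,a^\kappa,b^\kappa)$ so that this space has the largest possible dimension. Let $W_0\in C$ be a word that has every $W^\kappa$ as a factor. It exists because $CC\subseteq C$.

List as $(s_1,\varphi_1),\dots,(s_k,\varphi_k)$ all pairs of a shape and a form of $\Phi$ such that $\varphi_i$ does not vanish on $S_{s_i}$. For each $i$, choose a run in $S_{s_i}$ where $\varphi_i$ is non-zero. This run fills a frame $\mathcal F_i$, whose first mode we denote by $\mu_i$. It reads an instance $\mathbf w_i$ of some $W_i\in C$, with first block $a_i$ and last block $b_i$. Lemma 6 gives a linear form $\psi_i$ such that
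$$\varphi_i(\rho)=\psi_i(\Lambda_{\mu_i}(\mathbf w))\quad\text{for every filling $\rho$ of $\mathcal F_i$, where $\mathbf w$ is its block sequence.} \tag{5}$$
In particular, $\psi_i(\Lambda_{\mu_i}(\mathbf w_i))\neq0$.

We claim that there are exponents $n_0,\dots,n_k>2K$ such that the word $\widetilde W=W_0^{n_0}\cdots W_k^{n_k}\in C$ satisfies
$$\psi_i\text{ does not vanish on }V_{\mu_i}(\widetilde W,a_i,b_i),\qquad\text{for all }1\le i\le k. \tag{6}$$

Fix $i$. For each $t=0,\dots,k$, take an instance of $W_t$ with first block $a_i$ and last block $b_i$, choosing $\mathbf w_i$ when $t=i$. Let $x_t$ be its image under $\Lambda_{\mu_i}$. These loops all begin with $\Lambda_{\mu_i}(a_i)$ and end with $\Lambda_{\mu_i}(b_i)$, so (1) gives $x_t^0x_i=x_i=x_ix_t^0$.

The number $\psi_i(x_0^{n_0}\cdots x_k^{n_k})$ is a polynomial in $B^{n_0},\dots,B^{n_k}$. For $n_i=1$ and all other exponents zero, its value is $\psi_i(x_i)\ne0$. The product of these $k$ non-zero polynomials cannot vanish on the infinite grid where all exponents exceed $2K$. This proves the claim.

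**Choosing the input.** Let $w$ be $\Phi$-generic for the template $\widetilde W$. Then $w\in L$, and we show that it is $\Phi$-generic for our new bundles as well.

Let $\rho$ be a run on $w$. Genericity for $\widetilde W$ provides a product $S_1\cdots S_N$ of bundles, with the profile of $\rho$, on which every form of $\Phi$ that vanishes at $\rho$ also vanishes. Apply Lemma 5 to the profiles of $S_1,\dots,S_N$.

Since $N>2K$, the plan has a core. The positions outside the cores spell words $f_0,\dots,f_j$. Label such a position $t$ by its mode if it lies in an interval of the plan, and by $S_t$ otherwise. The corresponding pattern contains $\widetilde W$, hence all of $C$. We thus get a shape $s$, and $S_s$ has the profile of $\rho$.

It suffices to show that a form $\varphi\in\Phi$ which does not vanish on $S_s$ does not vanish on $S_1\cdots S_N$ either. Such a pair $(s,\varphi)$ equals $(s_i,\varphi_i)$ for some $i$. Write $\mu=\mu_i$.

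The word $\widetilde W$ has more than $2K$ disjoint occurrences of $W^\mu$, so one of them lies entirely within the cores. Write $\widetilde W=W'W^\mu W''$ accordingly. Choose instances $\mathbf w',\mathbf w''$ of $W',W''$ that carry the blocks of $\mathcal F_i$ at the positions outside the cores. In particular, $\mathbf w'$ begins with $a_i$ and $\mathbf w''$ ends with $b_i$.

Consider the linear map
$$V_\mu(W^\mu,a^\mu,b^\mu)\to V_\mu(\widetilde W,a_i,b_i),\qquad m\mapsto\Lambda_\mu(\mathbf w')\,m\,\Lambda_\mu(\mathbf w'').$$
Every generator of its domain begins with $\Lambda_\mu(a^\mu)$ and ends with $\Lambda_\mu(b^\mu)$. By (2), the map therefore has a left inverse. Its domain has the largest possible dimension, so the map is also onto. By (6), some instance $\mathbf u$ of $W^\mu$ satisfies
$$\psi_i(\Lambda_\mu(\mathbf w'\mathbf u\mathbf w''))\ne0 .$$

We now build a run in $S_1\cdots S_N$ on $\mathbf w'\mathbf u\mathbf w''$. At a position labelled by a bundle, use the corresponding piece of $\mathcal F_i$. At every other position $t$, use any run of $S_t$ on the given block, which exists by coverage. The plan rewrites this run into a filling of $\mathcal F_i$ without changing its image in $\mathbb A$. By (5), $\varphi$ is non-zero on it, as required. ∎

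*Proof of Theorem 8.* Apply the factorization forest theorem [16] to the morphism mapping words to their types. It gives a computable $d$ such that every non-empty word has a factorization tree of height at most $d$. The leaves are letters, and each inner node has either two children, or children that all have the same idempotent type.

By induction on the height, the words with a tree of that height are covered by finitely many computable templates. Binary nodes are handled by Lemma 9. The other nodes are handled by Lemma 10, applied to the templates of each idempotent type constructed so far. ∎

### 4.2 Resynchronizing locally finite-valued transducers

**Theorem 11.** *Let $T_1$ be any SST and $T_2$ a locally finite-valued SST. The following conditions are equivalent and decidable:*

1. *$T_1\subseteq T_2$;*
2. *$T_1\subseteq_o R(T_2)$ for some resynchronization $R$;*
3. *the containment $T_1\subseteq T_2$ has a regular witness.*

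*When they hold, a witness can be computed. If $T_1$ and $T_2$ are one-way, one can also compute a rational resynchronizer $R$ with $T_1=_oR(T_2)$.*

*Proof.* Given a witness, relate the origin graph of each of its runs of $T_2$ to that of the paired run of $T_1$. This is a resynchronization $R$ with $T_1=_oR(T_2)$, so 3 implies 2. Clearly 2 implies 1.

Form a tester $P$ with input alphabet $\Delta_1$, states $Q_1\times Q_2$, and the registers of both transducers. On the letter $\delta_1$, it performs $\delta_1$ together with any transition of $T_2$ that reads the same input letter. Its designated registers are the two output registers. Successful runs of $P$ are thus pairs of successful runs on a common input, and the gap is zero exactly when the outputs agree.

An input of $P$ fixes the output of $T_1$, so $P$ is locally finite-valued. By Theorems 3 and 8, we can compute templates covering $\Delta_1^+$.

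Call a profile *accepting* if it leads from an initial to a final state. Let $H$ be the union of all bundles that have an accepting profile and on which the gap is identically zero. This is a computable regular language, since vanishing on a bundle can be tested on its span. We claim that
$$T_1\subseteq T_2\iff\text{every successful run of $T_1$ occurs in $H$}.$$
The right-hand side is an inclusion of regular languages, and it makes $H$ a witness. So the claim gives both decidability and the implication from 1 to 3.

Only the forward direction needs a proof. Assume $T_1\subseteq T_2$, let $\rho_1$ be a successful run of $T_1$, and take a template whose language contains $\rho_1$. By containment, the type of $\rho_1$ contains an accepting profile.

Let $w$ be a $\{\mathrm{gap}\}$-generic word of this template. It has the same type as $\rho_1$, so it too is a successful run of $T_1$. By containment, $P$ has a successful run on $w$ with gap zero. By genericity, the template has a bundle with an accepting profile on which the gap vanishes. By coverage, this bundle contains a run with input $\rho_1$. This proves the claim.

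Finally, suppose that both transducers are one-way. Map a pair of transitions that read $a$ and output $v_1$ and $v_2$ to the pair of words $(av_2,av_1)$. The image of $H$ is a rational relation between interleavings. It preserves input and output, and maps the origin graphs of $T_2$ onto those of $T_1$. ∎

**Corollary 12.** *Containment in a locally finite-valued transducer is decidable for one-way transducers, two-way transducers with common guess, SSTs and non-deterministic MSO transductions of words. Equivalence is decidable as soon as one of the two transducers is locally finite-valued.*

*Proof.* Use the translations of Section 2. For equivalence, first test by Theorem 3 whether the other transducer is locally finite-valued too. This is a necessary condition, and when it holds both containments can be decided. ∎

### 4.3 Beyond local finite-valuedness

We first determine which bounds on the number of outputs ensure decidability.

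**Corollary 13.** *Let $f:\mathbb N\to\mathbb N$ be positive and non-decreasing. Consider pairs $T_1,T_2$ where $T_2$ has valuedness $O(f)$.*

1. *If $\liminf f(n)/n=0$, containment is decidable in all the models above, and so is the synthesis of rational resynchronizers for one-way transducers.*
2. *Otherwise both problems are undecidable, already for one-way transducers.*

*Proof.* If $T_2$ had $\Omega(n)$ outputs on $vu^nw$, its valuedness would be $\Omega(n)$. In the first case it is therefore locally finite-valued by Theorem 3, and Theorem 11 applies.

In the second case, consider one-way transducers with a unary output alphabet and bounded output per transition. They have valuedness $O(n)$. For them, containment is undecidable by [10], and the synthesis of rational resynchronizers is undecidable by [4, Section 4.2], which uses a result of Hofman. ∎

A *regular restriction* of an SST keeps only the successful runs in a given regular language. It is again an SST, by a product with a deterministic automaton. Locally finite-valued SSTs are closed under this operation. The next result shows that they form the largest such class in which all containments have regular witnesses.

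**Proposition 14.** *If an SST $T$ is not locally finite-valued, there are a regular restriction $T'$ of $T$ and a functional SST $T_1$ such that $T_1\subseteq T'$, but this containment has no regular witness.*

*Proof.* Take the runs $\rho(i,j)$ and the polynomial $G$ of Lemma 4, and write $vu^{i+j+1}w$ for the input of $\rho(i,j)$. Let $T'$ have exactly these runs. Fix an integer $q>\deg G+1$.

The SST $T_1$ reads $v$, then $n$ copies of $u^q$ in a loop, and then $uw$. It produces the output of $\rho(n,(q-1)n)$. To do so, it maintains the register contents after $\alpha\ell^n$ and, separately, the constants of the update of $mr^{(q-1)n}$, whose skeleton is fixed. Both can be maintained, and finally combined, without copying. Clearly $T_1\subseteq T'$.

Suppose an automaton with $N$ states accepts a witness. For each $n$, it pairs the run of $T_1$ with some $\rho(i,j)$, where $i+j=qn$.

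Assume first that $i,j\geq q(N+3)$ for some $n$. We can then pump multiples of $N!$ iterations of the loop of $T_1$ inside $\ell^i$ and inside $r^j$, independently. The output of $T_1$ depends only on the total number of iterations. Hence $G(B^iY,B^jZ)=G(B^iYZ,B^j)$ on an infinite grid, and so identically. This makes $G$ a polynomial in $YZ$, a contradiction.

Otherwise, one of $i,j$ takes a fixed value $c$ for infinitely many $n$. Then $G(t,t^{q-1})$ is identically equal to $G(B^c,t^q/B^c)$ or to $G(t^q/B^c,B^c)$, so all its exponents are multiples of $q$. However, $G$ has a monomial $Y^aZ^b$ with $a\ne b$. By the choice of $q$, the exponent $a+(q-1)b$ arises from no other monomial, and it is not a multiple of $q$. This is again a contradiction. ∎

## 5 Conclusions

We have located the growth rate of the number of outputs at which containment of word transducers becomes undecidable. It is linear, for one-way, two-way and streaming transducers alike. Below this rate, and more generally for locally finite-valued transducers, every containment has a computable regular witness. In the one-way case, classical containment therefore coincides with containment up to a rational resynchronizer.

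Our construction nests templates along factorization trees, and we obtain no elementary complexity bound. For two-way transducers, the witness relates runs and need not be a bounded regular resynchronizer. Such a resynchronizer may fail to exist even between equivalent deterministic transducers [4], and we have not addressed the question of its existence. Finally, the proof relies on copyless updates and on factorizations of words. We do not know whether the same threshold holds for copyful transducers or for tree transducers.

## References

1. R. Alur and J. V. Deshmukh. Nondeterministic streaming string transducers. *ICALP*, 2011.
2. J. Bell and D. Smertnig. Noncommutative rational Pólya series. *Selecta Mathematica* 27, 2021.
3. M. Bojańczyk. Transducers with origin information. *ICALP*, 2014.
4. S. Bose, S. N. Krishna, A. Muscholl, V. Penelle and G. Puppis. On synthesis of resynchronizers for transducers. *MFCS*, 2019. arXiv:1906.08688.
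5. S. Bose, A. Muscholl, V. Penelle and G. Puppis. Origin-equivalence of two-way word transducers is in PSPACE. *FSTTCS*, 2018.
6. K. Culik II and J. Karhumäki. The equivalence of finite valued transducers (on HDT0L languages) is decidable. *Theoretical Computer Science* 47, 1986.
7. E. Filiot, I. Jecker, C. Löding, A. Muscholl, G. Puppis and S. Winter. Finite-valued streaming string transducers. *TheoretiCS*, 2025. arXiv:2405.08171.
8. E. Filiot, I. Jecker, C. Löding and S. Winter. On equivalence and uniformisation problems for finite transducers. *ICALP*, 2016.
9. T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. *Journal of the ACM* 15, 1968.
10. O. H. Ibarra. The unsolvability of the equivalence problem for ε-free NGSM's with unary input (output) alphabet and applications. *SIAM Journal on Computing* 7, 1978.
11. D. Kuperberg and J. Martens. Regular resynchronizability of origin transducers is undecidable. *MFCS*, 2020.
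12. A. Muscholl and G. Puppis. Equivalence of finite-valued streaming string transducers is decidable. *ICALP*, 2019.
13. A. Saarela. Systems of word equations, polynomials and linear algebra: a new approach. *European Journal of Combinatorics* 47, 2015.
14. M. P. Schützenberger. On the definition of a family of automata. *Information and Control* 4, 1961.
15. H. Seidl, S. Maneth and G. Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. *Journal of the ACM* 65, 2018.
16. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72, 1990.
17. A. Weber. On the valuedness of finite transducers. *Acta Informatica* 27, 1990.
18. A. Weber. Decomposing finite-valued transducers and deciding their equivalence. *SIAM Journal on Computing* 22, 1993.
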